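# Polynomial bases of optimal degree on compact manifolds and convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\Omega$ be a sphere, another compact two-point homogeneous space (CTPHS), any closed Riemannian manifold, or any convex body, and let $\mu$ be a doubling measure on $\Omega$. For each $\varepsilon>0$ we construct an orthonormal basis of $L^2(\mu)$ that consists of well-localized polynomials and is a Schauder basis of $C(\Omega)$. The degree of its $k$th element is at most $1+\varepsilon$ times the least value allowed by counting dimensions. On manifolds of dimension at least two, this factor cannot be lowered to $1+o(1)$. The proof rests on nested interpolation nodes and on Marcinkiewicz–Zygmund (MZ) inequalities without redundant points.

## 1. Introduction

We work with real functions on a compact metric space $(\Omega,\rho)$ of dimension $d$, equipped with spaces of polynomials $\Pi_0\subset\Pi_1\subset\cdots$. Three cases are considered.

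- **(I)** $\Omega$ is a CTPHS, and $\Pi_n$ is the space of spherical polynomials of degree at most $n$.
- **(II)** $\Omega$ is a closed connected smooth Riemannian manifold, and $\Pi_n$ is spanned by the eigenfunctions of $-\Delta$ with eigenvalue at most $n^2$.
- **(III)** $\Omega\subset\mathbb R^d$ is a convex body, and $\Pi_n$ consists of the algebraic polynomials of degree at most $n$.

In (I) and (II), $\rho$ is the geodesic distance. In (III) it is the Dubiner-type metric recalled in Section 2. A Borel probability measure $\mu$ is *doubling* if $0<\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r>0$. Normalized Riemannian measure and normalized Lebesgue measure are examples. Put

$$\deg f=\min\{n: f\in\Pi_n\},\qquad \nu_k=\min\{n:\dim\Pi_n\ge k\}.$$

Among any $k$ linearly independent polynomials, one has degree at least $\nu_k$. Ul'yanov's problem [Ul] asks how closely a Schauder basis of $C(\Omega)$ can approach this bound.

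Let us review what is known. In one variable, Faber [Fa] showed that the bound cannot be attained, and Privalov [Pr1, Pr2] proved that the correct growth is $(1+\varepsilon)\nu_k$. Orthonormal bases with this growth were found by Lorentz and Sahakian [LS] on the circle, by Skopina [Sk] for the Legendre weight, and by Prestin and Schnieder [PS] for Jacobi weights. A construction on the two-dimensional torus is given in [DMP].

On curved spaces, approximation theory has relied on redundant systems. Brown and Dai [BD] determined the widths of Sobolev classes on a CTPHS by combining localized kernels with oversampled cubature formulas and MZ inequalities. Tools of this kind produce localized polynomial frames on spheres [NPW], balls [PX] and manifolds [CKP, KP], but not bases. The spline bases of [CF] and the wavelets of [AH] are bases, but their elements are not polynomials. We know of no earlier polynomial Schauder basis of optimal degree, orthogonal or not, even on $\mathbb S^2$ or on the disk.

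Our aim is to solve the problem in all three cases.

**Theorem 1.1.** *Let $\Omega$ be as in* (I), (II) *or* (III)*, let $\mu$ be a doubling measure, and let $0<\varepsilon<1$. There are points $x_k\in\Omega$ and an orthonormal basis $\{\psi_k\}_{k\ge1}$ of $L^2(\mu)$ with the following properties.*

(i) $\deg\psi_k\le(1+\varepsilon)\nu_k$*, and $\psi_k\perp\Pi_n$ whenever $n<(1-\varepsilon)\nu_k$.*

(ii) *For $1\le i<k$ and $z\in\Omega$, we have $\rho(x_i,x_k)\ge c/\nu_k$ and*

$$|\psi_k(z)|\le \frac{C}{\sqrt{\mu(B(x_k,1/\nu_k))}}\exp\big(-c(\nu_k\rho(z,x_k))^{1/4}\big).$$

(iii) $\{\psi_k\}$ *is a Schauder basis of $C(\Omega)$ and of $L^1(\mu)$. It is an unconditional basis of $L^p(\mu)$ for $1<p<\infty$.*

*Moreover, $C(\Omega)$ has a Schauder basis $\{\varphi_k\}$ with $\deg\varphi_k\le(1+\varepsilon)\nu_k$ whose $k$th partial sum interpolates at $x_1,\dots,x_k$.*

**Theorem 1.2.** *In cases* (I) *and* (II) *with $d\ge2$, every Schauder basis $\{p_k\}$ of $C(\Omega)$ consisting of polynomials satisfies*

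$$\limsup_{k\to\infty}\frac{\deg p_k}{\nu_k}>1.$$

By (i) and (iii), the orthogonal partial sums $S_k$ satisfy

$$\|f-S_kf\|_p\le C\inf_{g\in\Pi_n}\|f-g\|_p,\qquad 1\le p\le\infty,\quad n<(1-\varepsilon)\nu_k,$$

with $f$ continuous when $p=\infty$. Thus a single sequence of nested orthogonal projections gives near-best polynomial approximation in every $L^p$, with almost no loss of dimension.

The nodes are obtained by maximizing determinants, so they are not given by a formula. We do not optimize the dependence of the constants on $\varepsilon$, and we do not prove Theorem 1.2 for convex bodies.

Section 2 collects the facts about polynomials that we use. The nested nodes and the MZ inequalities are obtained in Section 3. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

The letters $C$ and $c$ stand for positive constants that may change from line to line. They may depend on $\Omega$, on the doubling constant of $\mu$ and on the fixed parameters of a statement, but not on degrees or points. We write $a\asymp b$ if $ca\le b\le Ca$.

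## 2. Polynomials on $\Omega$

In all three cases, $\Pi_0$ consists of the constants and $\bigcup\Pi_n$ is dense in $C(\Omega)$. We have the Bernstein inequality

$$|f(x)-f(y)|\le C_0\,n\rho(x,y)\|f\|_\infty,\qquad f\in\Pi_n. \tag{2.1}$$

For each $n\ge0$ and $x\in\Omega$ there is also a *peak polynomial* $P_{n,x}\in\Pi_n$ such that

$$P_{n,x}(x)=1,\qquad |P_{n,x}(z)|\le C\exp\big(-c\sqrt{(n+1)\rho(x,z)}\big). \tag{2.2}$$

In case (III), make an affine change of variables so that $\Omega$ contains the Euclidean unit ball and lies in the concentric ball of radius $d$. Set

$$\rho(x,y)=\max_{|\xi|=1}\Big|\sqrt{x\cdot\xi-a_\xi}-\sqrt{y\cdot\xi-a_\xi}\Big|,\qquad a_\xi=\min_{z\in\Omega}z\cdot\xi .$$

Dai and Prymak [DP] proved (2.1), (2.2) and the doubling property of Lebesgue measure for this metric.

In case (II) we allow real indices in $\Pi_n$. We use three standard facts, valid for $n\ge1$ (see [CGT, CKP, GM, KP]). Here $\chi$ is an even function supported in $[-3,3]$.

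- **(M1)** $\|\nabla^if\|_\infty\le C_in^i\|f\|_\infty$ for $f\in\Pi_n$.
- **(M2)** For some $s=s(d)$, the norm of $\chi(\sqrt{-\Delta}/n)$ on $C(\Omega)$ is at most $C\|\chi\|_{C^s}$.
- **(M3)** If $\chi$ is a Gevrey function, meaning that $|\chi^{(k)}|\le C^{k+1}(k!)^2$, then the kernel of $\chi(\sqrt{-\Delta}/n)$ satisfies $|K(x,y)|\le Cn^d\exp(-c\sqrt{n\rho(x,y)})$.

Fact (M1) gives (2.1). For (2.2), take a Gevrey function $\chi\ge0$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The local Weyl law gives $K(x,x)\ge cn^d$, so $P_{n,x}=K(x,\cdot)/K(x,x)$ will do.

On a CTPHS the harmonics of degree $k\ge1$ have eigenvalue $\asymp k^2$. Hence (2.1) and (2.2) hold in case (I) too. In cases (I) and (III) the polynomials are restrictions of algebraic polynomials, for (I) under the standard embedding in a Euclidean space. Therefore

$$\Pi_n\cdot\Pi_m\subset\Pi_{n+m}. \tag{2.3}$$

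This inclusion is not available in case (II).

Localization will be measured by

$$w_n(x,y)=\exp\big(-((n+1)\rho(x,y))^{1/4}\big),\qquad \mu_n(x)=\mu\big(B(x,\tfrac1{n+1})\big).$$

The triangle inequality gives $w_n(x,y)w_n(y,z)\le w_n(x,z)$. Fix $a,c>0$, and let $X$ be a set whose points are at least $a/(n+1)$ apart. By doubling,

$$\sum_{x\in X}w_n(x,z)^c\le C,\qquad \int w_n(x,z)^c\,d\mu(z)\le C\mu_n(x),\qquad \frac{\mu_n(x)}{\mu_n(z)}\le Cw_n(x,z)^{-c}. \tag{2.4}$$

Finally, given $0<\theta<1$ and $B\ge1$, there are $C,c>0$ such that

$$\sum_{i\ge0}\min\{\theta^i,B^iw\}\le Cw^c,\qquad w>0. \tag{2.5}$$

Indeed, the $i$th term is at most $(\theta^{1-c}B^c)^iw^c$, and $\theta^{1-c}B^c<1$ for small $c$.

## 3. Nested nodes and MZ inequalities

Fix an integer $h\ge2$. Let $0=n_0<n_1<\cdots$ enumerate the *levels*

$$\{0,1,\dots,2h-1\}\ \cup\ \{2^ai:\ a\ge1,\ h\le i<2h\}.$$

The gaps $g_j=n_{j+1}-n_j$ are nondecreasing and satisfy

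$$\frac{n_j}{2h}\le g_j\le\max\Big\{1,\frac{n_j}h\Big\}. \tag{3.1}$$

Put $m_0=0$ and $m_j=\lfloor g_{j-1}/2\rfloor$ for $j\ge1$. The central result of this section is the following.

**Theorem 3.1.** *There are finite sets $X_0\subset X_1\subset\cdots\subset\Omega$ and spaces $V_0\subset V_1\subset\cdots$ with these properties.*

(a) $\Pi_{n_j-m_j}\subset V_j\subset\Pi_{n_j+m_j}$*, and $\dim V_j=\#X_j=\dim\Pi_{n_j}$.*

(b) *The points of $X_j$ are at least $c/(n_j+1)$ apart. The space $V_j$ has a basis $\{\phi_{j,x}\}_{x\in X_j}$ such that*

$$\phi_{j,x}(y)=\delta_{xy}\quad(y\in X_j),\qquad |\phi_{j,x}(z)|\le Cw_{n_j}(x,z)^c\quad(z\in\Omega).$$

(c) *For every doubling measure $\mu$, every $1\le p<\infty$ and every $f\in V_j$,*

$$\|f\|_{L^p(\mu)}\asymp\Big(\sum_{x\in X_j}\mu_{n_j}(x)|f(x)|^p\Big)^{1/p}.$$

In contrast with the MZ inequalities of [BD], the number of nodes here equals the dimension of the space.

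Call $X\subset\Omega$ an *$(n,A)$-set* if interpolation from $\Pi_n$ at $X$ is uniquely solvable and the Lagrange polynomials satisfy $\|\ell_x\|_\infty\le A$. By (2.1), the points of such a set are at least $1/(C_0An)$ apart. Two lemmas are needed.

**Lemma 3.2.** *Let $X$ be an $(n,A)$-set, let $0<\delta<1$, and let $m$ be an integer with $0\le m\le n$ and $m+1\ge\delta n$. There are $\phi_x\in\Pi_{n+m}$, $x\in X$, such that*

$$\phi_x(y)=\delta_{xy}\ \ (y\in X),\qquad |\phi_x(z)|\le Cw_n(x,z)^c,\qquad f=\sum_{x\in X}f(x)\phi_x\ \ (f\in\Pi_{n-m}).$$

*The constants depend only on $\Omega$, $A$ and $\delta$.*

**Lemma 3.3.** *There are $A=A(\Omega,h)$ and nested sets $X_0\subset X_1\subset\cdots$ such that each $X_j$ is an $(n_j,A)$-set.*

Fekete points form an $(n,1)$-set. The idea of multiplying their Lagrange polynomials by a peak polynomial of small degree is taken from Marzo and Ortega-Cerdà [MO]; see [OP] for manifolds with a product property. Lemma 3.2 carries this out without rotational symmetry and, in case (II), without (2.3). Lemma 3.3 supplies the nesting, which Fekete sets lack. We first deduce the theorem and then prove the lemmas.

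### 3.1. Proof of Theorem 3.1

Take the sets $X_j$ from Lemma 3.3. By (3.1), $m_j+1\ge n_j/(4h+2)$. So Lemma 3.2 applies with $(n,m)=(n_j,m_j)$ and a fixed $\delta$. Let $V_j$ be the span of the resulting functions $\phi_{j,x}$. Then (a) and (b) hold. Since $m_j+m_{j+1}\le g_j$,

$$V_j\subset\Pi_{n_j+m_j}\subset\Pi_{n_{j+1}-m_{j+1}}\subset V_{j+1}.$$

To prove (c), write $n=n_j$ and $f=\sum a_x\phi_{j,x}$, so that $a_x=f(x)$. Put $\|a\|^p=\sum\mu_n(x)|a_x|^p$. Hölder's inequality and (2.4) give

$$|f(z)|^p\le C\sum_x|a_x|^pw_n(x,z)^c .$$

Integration yields $\|f\|_p\le C\|a\|$.

For the converse, let $0<\eta\le1$ and let $B_x=B(x,\eta/(n+1))$. For $z\in B_x$ and $y\in X_j$, (2.1) and (b) imply

$$|\phi_{j,y}(z)-\phi_{j,y}(x)|\le C\min\{\eta,w_n(x,y)^c\}\le C\eta^{1/2}w_n(x,y)^{c/2}.$$

Consequently,

$$|a_x|\le\inf_{B_x}|f|+C\eta^{1/2}\sum_y|a_y|w_n(x,y)^{c/2}.$$

By (2.4) and Hölder's inequality, the last term, as a function of $x$, has norm at most $C\eta^{1/2}\|a\|$. Fix $\eta$ so small that this is at most $\|a\|/2$ and the balls $B_x$ are disjoint. Since $\mu_n(x)\le C\mu(B_x)$, we obtain $\|a\|\le C\|f\|_p$. $\square$

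### 3.2. Proof of Lemma 3.2

**Cases (I) and (III).** It is enough to find a kernel $q(z,y)$, of degree at most $m$ in each variable, such that

$$q(z,z)=1,\qquad |q(z,y)|\le Cw_m(z,y)^c. \tag{3.2}$$

Indeed, put $\phi_x(z)=\ell_x(z)q(z,x)$. The first two assertions of the lemma follow at once, because $m+1\asymp n+1$. If $f\in\Pi_{n-m}$, then $f\,q(z,\cdot)\in\Pi_n$ by (2.3). Lagrange's formula for this polynomial, evaluated at $z$, reads $f(z)=\sum_xf(x)\phi_x(z)$.

By (2.1) and (2.2), there is $a>0$ such that $P_{k,\omega}\ge\frac12$ on $B(\omega,a/(k+1))$. For $k\ge1$, choose a maximal $a/(k+1)$-separated set $Z_k$ and put

$$q_k(z,y)=\beta\sum_{\omega\in Z_k}P_{k,\omega}(z)P_{k,\omega}(y).$$

Put also $q_0=1$. If the constant $\beta>0$ is small, then for some $\theta<1$ and all $k\ge0$,

$$0\le1-q_k(z,z)\le\theta,\qquad |q_k(z,y)|\le C\exp\big(-c\sqrt{(k+1)\rho(z,y)}\big).$$

We correct the values on the diagonal by kernels of decreasing degree. Let $k_i=\lfloor m/(4i^2)\rfloor$, let $J$ be the first index with $k_J=0$, and define

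$$q(z,y)=\sum_{i=1}^Jq_{k_i}(z,y)\prod_{l<i}\big(1-q_{k_l}(z,z)\big).$$

Its degree in either variable is at most $2\sum_ik_i\le m$. On the diagonal the sum telescopes to $1$, since $q_{k_J}=1$. Finally, $k_i+1\ge(m+1)/(4i^2)$. With $u=(m+1)\rho(z,y)$, this gives

$$|q(z,y)|\le C\sum_{i\ge1}\theta^{i}e^{-c\sqrt u/i}\le Ce^{-c'u^{1/4}}\sum_{i\ge1}\theta^{i/2}.$$

The last step is the arithmetic–geometric mean inequality applied in the exponent. This proves (3.2).

**Case (II).** For bounded $n$ we can take $\phi_x=\ell_x$, so we assume that $n$ is large. Put $\tau=\delta/8$. Then $m\ge4\tau n$.

For $t=1-4\tau$, $1-\tau$ and $1+2\tau$, choose an even Gevrey function $\chi$ with values in $[0,1]$ that equals $1$ on $[0,t]$ and vanishes on $[t+\tau,\infty)$. Denote the three operators $\chi(\sqrt{-\Delta}/n)$ by $T_-$, $T_0$ and $T_+$.

Fix a smooth function $\zeta$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. For a parameter $1\le L\le cn$, set

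$$\zeta_z(y)=\zeta\big(n\rho(z,y)/L\big).$$

The following estimate replaces (2.3).

*Claim.* Let $(t,T)$ be $(1-3\tau,T_0)$ or $(1,T_+)$. If $f\in\Pi_{tn}$ and $\|f\|_\infty\le1$, then $e=(I-T)(\zeta_zf)$ satisfies

$$|e(y)|\le CL^{-1}\big(1+n\rho(z,y)\big)^{-d-1}, \tag{3.3}$$

where $C$ does not depend on $L$.

To prove the claim, let $H=-\Delta/n^2$. Let $Q_0$ be multiplication by $\zeta_z$, and put $Q_{k+1}=HQ_k-Q_kH$. In local coordinates, $Q_kg$ is $n^{-2k}$ times a sum of terms $\partial^\alpha\zeta_z\,\partial^\beta g$ with smooth coefficients, where $|\beta|\le k$ and $|\alpha|+|\beta|\le2k$. It is supported in $B(z,L/n)$. By (M1), the $L^2$ norm for Riemannian measure satisfies

$$\|Q_kg\|_2\le C_kL^{-k}(L/n)^{d/2}\|g\|_\infty,\qquad g\in\Pi_n. \tag{3.4}$$

Put $b=t+2\tau$, and let $\Gamma$ be the orthogonal projection onto $\Pi_{bn}^\perp$. Since $\|\Gamma u\|_2\le b^{-2}\|\Gamma Hu\|_2$,

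$$\|\Gamma Q_kg\|_2\le b^{-2}\big(\|\Gamma Q_{k+1}g\|_2+\|\Gamma Q_kHg\|_2\big).$$

Apply (M2) to $u^{2i}$ times a cutoff that equals $1$ on $[0,t]$ and vanishes beyond $t+\tau/2$. This gives

$$\|H^ig\|_\infty\le C(t+\tau)^{2i}\|g\|_\infty,\qquad g\in\Pi_{tn}.$$

As $t+\tau<b$, the preceding inequality can be iterated in its last term:

$$\|\Gamma Q_kg\|_2\le\sum_{i\ge0}b^{-2i-2}\|\Gamma Q_{k+1}H^ig\|_2,\qquad g\in\Pi_{tn}.$$

Let $M_k$ be the supremum of $\|\Gamma Q_kg\|_2$ over $g\in\Pi_{tn}$ with $\|g\|_\infty\le1$. We have shown that $M_k\le CM_{k+1}$. By (3.4), for every $k$,

$$\|e\|_2\le M_0\le C_kL^{-k}n^{-d/2}.$$

By (M1) and (M2), $e$ is bounded by $C$ and is $Cn$-Lipschitz. Hence $\|e\|_\infty^{d+2}\le Cn^d\|e\|_2^2$, and so $\|e\|_\infty\le CL^{-d-2}$. This proves (3.3) when $n\rho(z,y)\le2L$.

When $n\rho(z,y)>2L$, we have $e(y)=-T(\zeta_zf)(y)$. Then (M3) gives $|e(y)|\le C\exp(-c\sqrt{n\rho(z,y)})$, which again implies (3.3). The claim is proved.

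Let $R:C(\Omega)\to\ell^\infty(X)$ be restriction, and define

$$U_0a(z)=\sum_{x\in X}a_x\zeta_z(x)\ell_x(z),\qquad U_1a=\sum_{x\in X}a_xT_+(\zeta_x\ell_x),$$

$$E=(I-U_0R)T_-,\qquad E'=I-RU_1 .$$

We show that $E$ and $E'$ are small. Given $F\in C(\Omega)$ and $z\in\Omega$, put $f=T_-F\in\Pi_{(1-3\tau)n}$ and $e=(I-T_0)(\zeta_zf)$. Lagrange's formula for $\zeta_zf-e\in\Pi_n$, evaluated at $z$, gives

$$EF(z)=e(z)-\sum_{x\in X}e(x)\ell_x(z).$$

Also, $\zeta_x\ell_x$ equals $\delta_{xy}$ at $y\in X$. So the entries of $E'$ are the values of $(I-T_+)(\zeta_x\ell_x)$ on $X$. By (3.3) and the separation of $X$, both $E$ and $E'$ have norm at most $C/L$ for the supremum norms. Fix $L$ so that these norms are at most $\frac12$. This is permissible for large $n$.

Now define

$$U=T_-(I-E)^{-1}U_0,\qquad U'=U_1(I-E')^{-1},\qquad W=U+U'(I-RU).$$

For $f\in\Pi_{n-m}$ we have $T_-f=f$. Hence $U_0Rf=(I-E)f$ and $URf=f$. We also have $RU'=I$. It follows that

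$$RW=I,\qquad WRf=f\quad(f\in\Pi_{n-m}).$$

The range of $W$ lies in $\Pi_{n+m}$. Put $\phi_x=W\delta_x$. Only the decay of $\phi_x$ remains to be checked.

By (M3), each of $T_-,R,U_0,U_1$ is bounded for the weighted norms $\sup|F|/w_n(x,\cdot)^c$, uniformly in $n$, $x$ and $0\le c\le1$. So if $|F|\le w_n(x,\cdot)^c$, then

$$|E^iF|\le\min\{2^{-i},\,C^iw_n(x,\cdot)^c\}.$$

By (2.5), $|(I-E)^{-1}F|\le Cw_n(x,\cdot)^{c'}$. The same reasoning applies to $(I-E')^{-1}$. Composing these estimates gives the required decay. $\square$

### 3.3. Proof of Lemma 3.3

We use the following extension procedure. Let $X$ be unisolvent for $\Pi_n$, and let $n'>n$. Let $Z\supset X$ be a compact set on which no nonzero element of $\Pi_{n'}$ vanishes identically. Among the sets $Y\subset Z$ with $\dim\Pi_{n'}-\dim\Pi_n$ points, choose one that maximizes the modulus of the interpolation determinant of $X'=X\cup Y$ for $\Pi_{n'}$.

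The maximum is positive. Indeed, the evaluations at $X$ are independent on $\Pi_{n'}$, and the evaluations at $Z$ span its dual. By Cramer's rule, the Lagrange polynomials of $X'$ satisfy

$$|\ell'_y|\le1\ \text{ on } Z,\qquad y\in Y. \tag{3.5}$$

If $x\in X$, and $p_x\in\Pi_{n'}$ equals $\delta_{xx'}$ at the points $x'\in X$, then

$$\ell'_x=p_x-\sum_{y\in Y}p_x(y)\ell'_y. \tag{3.6}$$

Applying this procedure from each level to the next could make the constants grow without bound. We avoid this by treating widely spaced levels first.

**Step 1: widely spaced levels.** Let $N_i=2^{bi}h$ for $i\ge0$, where the integer $b$ is chosen below. Start with a single point at degree $0$. Extend it successively to the degrees $N_0,N_1,\dots$, always with $Z=\Omega$. Call the resulting sets $X^{(i)}$.

Apply (2.1) and (3.5) to the later of any two nodes. This shows that the points of $X^{(i)}$ are at least $1/(C_0N_i)$ apart. The separation constant does not depend on $i$ or $b$. By (2.2) and (2.4), we can therefore fix $b$ so large that

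$$\sum_{x'\in X^{(i)}\setminus\{x\}}|P_{N_{i+1},x}(x')|\le\frac12,\qquad x\in X^{(i)},\quad i\ge0 .$$

Inverting this diagonally dominant matrix gives admissible polynomials

$$p_x=\sum_{x'\in X^{(i)}}a_{xx'}P_{N_{i+1},x'},\qquad \sum_{x'}|a_{xx'}|\le2.$$

The separation of $X^{(i+1)}$ implies

$$\|p_x\|_\infty+\sum_{y\in X^{(i+1)}}|p_x(y)|\le C.$$

By (3.5) and (3.6), all the $X^{(i)}$ are $(N_i,A_0)$-sets with a single constant $A_0$. We enlarge $A_0$ if necessary to cover $X^{(0)}$.

**Step 2: the remaining levels.** Let $n<n'<n''$ be levels lying in $[0,N_0]$ or in one interval $[N_i,N_{i+1}]$. Suppose that $X\subset X''$, where $X$ is an $(n,A)$-set and $X''$ is an $(n'',A)$-set. Extend $X$ to degree $n'$ with $Z=X''$.

By (3.1), $n''-n'\ge n''/(2h+1)$. Lemma 3.2 for $X''$, with $m=n''-n'$, gives

$$\|f\|_\infty\le C\max_{X''}|f|,\qquad f\in\Pi_{n'}.$$

Thus (3.5) implies $\|\ell'_y\|_\infty\le C$ for the new nodes.

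For the old nodes, let $p_x$ be the functions given by Lemma 3.2 for $X$, with $m=\min\{n'-n,n\}$. Since $X''$ is separated and $n''\le C(n+1)$, (2.4) gives $\sum_{y\in X''}|p_x(y)|\le C$. By (3.6), $X'$ is an $(n',A')$-set, where $A'$ depends only on $\Omega$, $A$ and $h$. Also $X\subset X'\subset X''$.

Each of the intervals contains at most $bh$ intermediate levels. We insert them in increasing order. The constant is then enlarged at most $bh$ times, starting from $A_0$ in each interval. $\square$

## 4. Proof of Theorem 1.1

Choose $h\ge2$ with $3/(2h)\le\varepsilon$, and take $X_j$, $V_j$ and $\phi_{j,x}$ from Theorem 3.1. Abbreviate $w_{n_j}$ and $\mu_{n_j}$ to $w^{(j)}$ and $\mu^{(j)}$. A family $\{u_x\}$ indexed by a subset of $X_j$ will be called *$j$-localized* if

$$|u_x(z)|\le C\mu^{(j)}(x)^{-1/2}w^{(j)}(x,z)^c,$$

with constants independent of $j$. Since $n_j+1\le2(n_{j-1}+1)$, a $(j-1)$-localized family is also $j$-localized.

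The following statements are consequences of (2.4) and the inequality $w_n(x,y)w_n(y,z)\le w_n(x,z)$.

- If $\{u_x\}$ and $\{v_y\}$ are $j$-localized, then $|\langle u_x,v_y\rangle|\le Cw^{(j)}(x,y)^c$.
- A matrix whose entries obey this bound maps $j$-localized families to $j$-localized families.
- If $\{u_x\}$ is $j$-localized and $|\sigma_x|\le1$, then $K(z,y)=\sum_x\sigma_xu_x(z)u_x(y)$ satisfies

$$\sup_y\int|K(z,y)|\,w^{(j)}(z,y)^{-c}\,d\mu(z)\le C. \tag{4.1}$$

The next lemma is a familiar device, going back to Jaffard [Ja] and used for wavelets in [AH].

**Lemma 4.1.** *Suppose that $\{u_x\}$ is $j$-localized and that $\|\sum a_xu_x\|_2^2\ge c\sum a_x^2$ for all $a$. Then its span has a $j$-localized orthonormal basis with the same index set.*

**Proof.** By the hypothesis and Schur's test, the Gram matrix $G$ has its spectrum in an interval $[c,B]$ independent of $j$. Write

$$G^{-1/2}=B^{-1/2}\sum_{i\ge0}\beta_i(I-G/B)^i,\qquad 0<\beta_i\le1 .$$

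The entries of the $i$th power are at most $(1-c/B)^i$ in modulus. By induction from (2.4), they are also at most $C^iw^{(j)}(x,y)^{c'}$. So (2.5) gives

$$|(G^{-1/2})_{xy}|\le Cw^{(j)}(x,y)^{c''}.$$

The functions $\sum_y(G^{-1/2})_{xy}u_y$ form the required basis. $\square$

**Proof of Theorem 1.1.** By Theorem 3.1(b) and (c), Lemma 4.1 applies to the functions $\mu^{(j)}(x)^{-1/2}\phi_{j,x}$. Thus $V_j$ has a $j$-localized orthonormal basis. Let $O_j$ be the orthogonal projection onto $V_j$.

For $j\ge1$, put $Y_j=X_j\setminus X_{j-1}$ and

$$u_y=\mu^{(j)}(y)^{-1/2}(I-O_{j-1})\phi_{j,y},\qquad y\in Y_j .$$

This family is $j$-localized and lies in $V_j\ominus V_{j-1}$. To verify the lower bound in Lemma 4.1, let

$$f=\sum_{y\in Y_j}a_y\mu^{(j)}(y)^{-1/2}\phi_{j,y},\qquad g=f-O_{j-1}f=\sum_{y\in Y_j}a_yu_y .$$

Since $f$ vanishes on $X_{j-1}$, we have $O_{j-1}f=-g$ there. The MZ inequalities at levels $j-1$ and $j$ give

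$$\|O_{j-1}f\|_2^2\le C\sum_{x\in X_{j-1}}\mu^{(j-1)}(x)g(x)^2\le C\|g\|_2^2 .$$

Hence $\sum a_y^2\le C\|f\|_2^2\le C\|g\|_2^2$.

The number of the $u_y$ equals $\dim V_j-\dim V_{j-1}$. So Lemma 4.1 yields a $j$-localized orthonormal basis of $V_j\ominus V_{j-1}$, indexed by $Y_j$. Put $\psi_1=1$, and let $x_1$ be the point of $X_0$. List the remaining functions and their nodes level by level, in any order within a level. This defines $\psi_k$ and $x_k$.

*Degrees and localization.* If $k$ belongs to level $j\ge1$, then $\dim\Pi_{n_{j-1}}<k\le\dim\Pi_{n_j}$. Thus $n_{j-1}<\nu_k\le n_j$, and (ii) follows. Moreover,

$$\psi_k\in\Pi_{n_j+m_j},\qquad \psi_k\perp\Pi_{n_{j-1}-m_{j-1}} .$$

If $g_{j-1}=1$, then $m_j=m_{j-1}=0$ and $\nu_k=n_j$, so (i) holds. Otherwise $g_{j-1}\le\nu_k/h$ by (3.1). Both $n_j+m_j$ and $n_{j-1}-m_{j-1}$ then lie within $\frac32g_{j-1}\le\varepsilon\nu_k$ of $\nu_k$, and (i) holds again.

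*The basis property.* For $k$ in level $j$, the partial sum $S_k$ equals $O_{j-1}$ plus the projection onto some of the functions of level $j$. By (4.1) and the symmetry of its kernel, $S_k$ is bounded on $C(\Omega)$ and on every $L^p(\mu)$, uniformly in $k$. Each polynomial is fixed by $S_k$ for large $k$. By density, $\{\psi_k\}$ is a Schauder basis of $C(\Omega)$ and of $L^p(\mu)$ for $1\le p<\infty$.

*Unconditionality.* Consider a finite sum $K(z,y)=\sum_k\pm\psi_k(z)\psi_k(y)$, and let $K_j$ be its part from level $j$. The operator with kernel $K$ is a contraction on $L^2(\mu)$.

Let $\rho(y,y')=r>0$. The operator with kernel $K_j$ maps $L^\infty(\mu)$ boundedly into $\Pi_{2n_j}$. So (2.1) gives

$$\int|K_j(z,y)-K_j(z,y')|\,d\mu(z)\le Cn_jr .$$

By (4.1), the same integral over $\{z:\rho(z,y)\ge2r\}$ is at most $C\exp(-c(n_jr)^{1/4})$. Each dyadic interval $[2^a,2^{a+1})$ contains at most $2h$ levels. Summing the smaller of the two bounds over $j$, we get

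$$\int_{\rho(z,y)\ge2r}|K(z,y)-K(z,y')|\,d\mu(z)\le C .$$

This is Hörmander's condition. The Calderón–Zygmund theorem for spaces of homogeneous type [CW], together with the symmetry of $K$, bounds these operators uniformly on $L^p(\mu)$ for $1<p<\infty$. This completes the proof of (iii).

*The interpolating basis.* Put $\varphi_1=1$, and put $\varphi_k=\phi_{j,x_k}$ for $k$ in level $j$. These functions satisfy the same degree bound as the $\psi_k$. They also satisfy $\varphi_k(x_k)=1$ and $\varphi_k(x_i)=0$ for $i<k$.

Let $I_jf=\sum_{x\in X_j}f(x)\phi_{j,x}$. For $k$ in level $j$, the interpolant of $f$ at $x_1,\dots,x_k$ from the span of $\varphi_1,\dots,\varphi_k$ is

$$I_{j-1}f+\sum_{i\le k,\ x_i\in Y_j}(f-I_{j-1}f)(x_i)\,\varphi_i .$$

By (2.4), these projections are uniformly bounded on $C(\Omega)$. They fix every polynomial for large $k$. Hence $\{\varphi_k\}$ is a Schauder basis whose partial sums are these interpolants. $\square$

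## 5. Proof of Theorem 1.2

On a CTPHS, after the metric is rescaled, the harmonics of degree $k$ have eigenvalue $(k+O(1))^2$. So it suffices to treat case (II).

Let $\chi\in C_c^\infty(0,\infty)$. The operator $T_\chi=\chi(\sqrt{-\Delta}/n)$ is a semiclassical pseudodifferential operator with principal symbol $\chi(|\xi|)$ (see [Zw, Chapter 14]). Denote its kernel with respect to Riemannian volume by $K_\chi$. As $n\to\infty$,

$$\operatorname{tr}T_\chi=\Big(\frac n{2\pi}\Big)^d\Big(\operatorname{vol}(\Omega)\int_{\mathbb R^d}\chi(|\xi|)\,d\xi+o(1)\Big), \tag{5.1}$$

$$\sup|K_\chi|\le\Big(\frac n{2\pi}\Big)^d\Big(\sup_{z\in\mathbb R^d}\Big|\int_{\mathbb R^d}\chi(|\xi|)e^{iz\cdot\xi}\,d\xi\Big|+o(1)\Big). \tag{5.2}$$

Suppose that $\{p_k\}$ is a Schauder basis with $\limsup\deg p_k/\nu_k\le1$, and let $B$ bound the norms of its partial sum operators. Let $S$ be the partial sum of order $\dim\Pi_n$. Its range lies in $\Pi_{n'}$ for some $n'\ge n$ with $n'=(1+o(1))n$. By Weyl's law, this range has codimension $o(n^d)$ in $\Pi_{n'}$.

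Write $\chi=\chi_-+\chi_+$, where $\chi_-\in C_c^\infty(0,1)$ and $\chi_+\in C_c^\infty(1,\infty)$ are fixed. For large $n$ we have $T_{\chi_+}S=0$, so $\operatorname{tr}(ST_{\chi_+})=0$.

The operator $(I-S)T_{\chi_-}$ has rank $o(n^d)$, and its norm on $C(\Omega)$ is bounded by (M2). Its trace is therefore $o(n^d)$. Consequently,

$$\operatorname{tr}T_{\chi_-}=\operatorname{tr}(ST_\chi)+o(n^d).$$

On the other hand,

$$|\operatorname{tr}(ST_\chi)|=\Big|\int_\Omega\big(SK_\chi(\cdot,y)\big)(y)\,dy\Big|\le B\operatorname{vol}(\Omega)\sup|K_\chi| .$$

Using (5.1) and (5.2) and letting $n\to\infty$, we obtain

$$\int_{\mathbb R^d}\chi_-(|\xi|)\,d\xi\le B\sup_z\Big|\int_{\mathbb R^d}\chi(|\xi|)e^{iz\cdot\xi}\,d\xi\Big| . \tag{5.3}$$

Choose a smooth function $\theta\ge0$ supported in $[1,2]$ with integral $1$. For $0<\eta<\frac14$, put

$$\chi_-(u)=\frac1\eta\,\theta\Big(\frac{1-u}\eta\Big),\qquad \chi_+(u)=-\frac1\eta\,\theta\Big(\frac{u-1}\eta\Big).$$

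The left side of (5.3) is at least a constant $c>0$ independent of $\eta$. The integral on the right equals

$$\int_1^2\theta(v)\big(F(1-\eta v)-F(1+\eta v)\big)\,dv,\qquad F(u)=u^{d-1}\int_{\mathbb S^{d-1}}e^{iuz\cdot\omega}\,d\omega .$$

Since $d\ge2$, the usual estimates for Bessel functions give, on $[\frac12,\frac32]$,

$$|F|\le C(1+|z|)^{-1/2},\qquad |F'|\le C(1+|z|)^{1/2}.$$

The integral is thus bounded in modulus by

$$C\min\big\{(1+|z|)^{-1/2},\ \eta(1+|z|)^{1/2}\big\}\le C\eta^{1/2}.$$

Hence (5.3) implies $c\le CB\eta^{1/2}$, which is false for small $\eta$. $\square$
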